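\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{{\rm id}}
\newcommand{\CB}{{\rm CB}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\ot}{\otimes}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hfill$\Box$\medskip}
\newenvironment{nota}{\medskip\noindent\textbf{Notation:}\itshape}{\medskip}

\begin{document}

\title{Dual cohomology of Hopf $C^*$-algebras:\\ quantum groups and higher degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We will show that the first dual cohomology of the Hopf $C^*$-algebra of an arbitrary locally compact quantum group vanishes exactly when its convolution algebra is operator amenable, and that the second one then vanishes too. This range of degrees is optimal: there is an amenable group whose $C^*$-algebra has non-zero dual cohomology in every degree $n\geq 3$. We will also characterise vanishing in degree one for all Hopf $C^*$-algebras.
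\end{abstract}

\noindent{\small 2020 Mathematics Subject Classification: Primary: 46L67, 46L07; Secondary: 43A07, 22D25}

\section*{0\hspace{0.25in}Introduction}

The amenability of a locally compact group $G$ can be read off from the cohomology of $L^1(G)$ (Johnson \cite{John}) or from the operator cohomology of the Fourier algebra $A(G)$ (Ruan \cite{Ruan}). In \cite{Ng}, Ng introduced a $C^*$-algebraic counterpart of these theories, the dual cohomology $H^n_d(S;X)$ of a Hopf $C^*$-algebra $S$ with coefficients in a bicomodule $X$. Let us write $H^n_d(S;\bullet)=(0)$ if it vanishes for every $X$. Ng proved in \cite[4.6]{Ng} that
\[
G\mbox{ is amenable}\iff H^1_d(C_0(G);\bullet)=(0)\iff H^1_d(C^*_r(G);\bullet)=(0).
\]
For a saturated unital $S$, he characterised vanishing in all positive degrees (with non-degenerate coefficients) by the existence of a counit and a codiagonal \cite[2.10]{Ng}. This covers $C^*_r(G)$ for discrete amenable $G$ \cite[2.13]{Ng}. Three questions are left by these results.

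\begin{enumerate}
\item Is there a codiagonal criterion when $S$ has no unit? In \cite[2.8]{Ng}, the necessary condition requires the slice map property (S), and the sufficient condition concerns a larger space.
\item What replaces \cite[4.6]{Ng} for a locally compact quantum group $\G$? A question of this kind closes \cite[\S2]{Ng}, and operator amenability of $L^1(\G)$ is shown to be sufficient in \cite[4.2]{Ng}.
\item Does \cite[4.6]{Ng} extend to all degrees, as the theorems of Johnson and Ruan do?
\end{enumerate}

\noindent The later work known to us deals with convolution algebras rather than with $S$. Caspers, Lee and Ricard \cite{CLR} proved that for compact $\G$, the algebra $L^1(\G)$ is operator amenable if and only if $\G$ is coamenable and of Kac type; see \cite{Cr} for related results on biflatness. Runde, Spronk and Wiersma \cite{RSW} proved that a discrete group whose Fourier--Stieltjes algebra is operator Connes-amenable has Kirchberg's factorisation property.

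\medskip

After fixing notation in section 1, we will answer the first question in section 2, with no hypothesis on the Hopf $C^*$-algebra (Theorem \ref{codiag}). The idea is to localise along $\delta(S)$. For compact quantum groups, the criterion will be made explicit (Proposition \ref{compact}).

\medskip

In section 3, we will prove that for every locally compact quantum group, $H^1_d(C_0(\G);\bullet)=(0)$ if and only if $L^1(\G)$ is operator amenable, and that $H^2_d(C_0(\G);\bullet)=(0)$ in this case (Theorem \ref{quantum}). No regularity is assumed. We will also show that \cite[4.6]{Ng} holds with $H^2_d$ in place of $H^1_d$ (Theorem \ref{two}).

\medskip

The last section gives a negative answer to the third question. We will exhibit an amenable group $G$ such that, for every $n\geq3$, some $H^n_d(C^*_r(G);X)$ is non-zero. Thus the dual cohomology of $C^*_r(G)$ characterises amenability precisely in degrees one and two (Theorem \ref{sharp}). In higher degrees it differs from the operator cohomology of $A(G)$. A finite computation needed for this is placed in the appendix.

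\section{Bicomodules and dual cohomology}

\begin{nota}
The symbol $\ot$ is the spatial tensor product and $[Z]$ is the closed linear span of $Z$. Functionals and non-degenerate homomorphisms are extended strictly to multiplier algebras. $(S,\delta)$ is a Hopf $C^*$-algebra, $S^n$ is its $n$-th tensor power, $S^0=\C$ and $\delta^2=(\delta\ot\id)\delta$.
\end{nota}

Thus $\delta:S\to M(S\ot S)$ is a coassociative non-degenerate $*$-homomorphism, and $\delta(S)(1\ot S)$ and $\delta(S)(S\ot1)$ lie in $S\ot S$. If both sets are total in $S\ot S$, then $S$ is called \emph{saturated}; we assume this only where stated. The product of $S^*$ is $fg=(f\ot g)\delta$, and a \emph{counit} is an identity $\epsilon$ for it.

For an operator space $X$, the space $M_S(X\ot S)$ consists of the operators $z$ (in a spatial representation) with $z(1\ot s),(1\ot s)z\in X\ot S$ for all $s\in S$. By \cite[\S1]{Ng}, a completely bounded map $T$ induces a map $T\ot\id$ between such spaces. The slice maps $\id\ot f$ ($f\in S^*$) take values in $X$, separate points and intertwine $T\ot\id$ with $T$. A \emph{bicomodule} is an operator space $X$ with completely bounded maps $\beta:X\to M_S(X\ot S)$ and $\gamma:X\to M_S(S\ot X)$ satisfying
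\[
(\beta\ot\id)\beta=(\id\ot\delta)\beta,\quad(\id\ot\gamma)\gamma=(\delta\ot\id)\gamma,\quad(\id\ot\beta)\gamma=(\gamma\ot\id)\beta .
\]
These identities say that $f\cdot x=(\id\ot f)\beta(x)$ and $x\cdot f=(f\ot\id)\gamma(x)$ make $X$ an $S^*$-bimodule.

An \emph{$n$-cochain} is a map $T\in\CB(X;M(S^n))$. Put $d_0T=(\id\ot T)\gamma$ and $d_{n+1}T=(T\ot\id)\beta$. For $1\le i\le n$, let $d_iT$ be $T$ followed by $\delta$ in the $i$-th leg. Then $H^n_d(S;X)$ is the cohomology of $b=\sum_i(-1)^id_i$, which is $(-1)^{n+1}$ times the coboundary used in \cite{Ng}. Writing $T(x;f_1,\dots,f_n)=(f_1\ot\dots\ot f_n)(T(x))$, we have
\begin{align*}
bT(x;f_0,\dots,f_n)={}&T(x\cdot f_0;f_1,\dots,f_n)+\sum_{i=1}^n(-1)^iT(x;\dots,f_{i-1}f_i,\dots)\\
&+(-1)^{n+1}T(f_n\cdot x;f_0,\dots,f_{n-1}).
\end{align*}

\begin{lemma}\label{extend}
Suppose that $H^n_d(S;\bullet)=(0)$ for some $n\ge1$. Let $X_0$ be a closed $S^*$-subbimodule of a bicomodule $X$, and let $I$ be an $(n-1)$-cochain on $X$ such that $bI$ vanishes on $X_0$. Then some $(n-1)$-cocycle on $X$ agrees with $I$ on $X_0$.
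\end{lemma}
\begin{pf}
Let $q:X\to X/X_0$ be the quotient map. By slicing, $(q\ot\id)\beta$ and $(\id\ot q)\gamma$ vanish on $X_0$, so they make $X/X_0$ a bicomodule. Now $bI=Tq$ for a cocycle $T$ on $X/X_0$. If $T=bR$, then $I-Rq$ is as required.
\end{pf}

\section{Codiagonals of Hopf $C^*$-algebras}

The space $M(S\ot S)$ is an $S^*$-bimodule under
\[
f\cdot m=(\id\ot\id\ot f)(\id\ot\delta)(m),\qquad m\cdot f=(f\ot\id\ot\id)(\delta\ot\id)(m),
\]
but in general it is not a bicomodule. We call a closed subspace $Y$ of it \emph{continuous} if
\[
(\id\ot\delta)(Y)\subseteq M_S(Y\ot S)\quad\mbox{and}\quad(\delta\ot\id)(Y)\subseteq M_S(S\ot Y).
\]
Such a subspace is a bicomodule. The closed span $\mathcal C$ of all continuous subspaces is again continuous. It contains $\delta(S)$, because
\begin{equation}\label{local}
\delta^2(S)(1\ot1\ot S)\subseteq\delta(S)\ot S,\qquad\delta^2(S)(S\ot1\ot1)\subseteq S\ot\delta(S),
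\end{equation}
and likewise for the products in the opposite order. If $S$ is unital, then $\mathcal C=S\ot S$. The following is \cite[2.6]{Ng} for the space $\mathcal C$.

\begin{definition}
If $S$ has a counit $\epsilon$, a \emph{codiagonal} is a functional $F\in\mathcal C^*$ with $F\delta=\epsilon$ on $S$ and $F(f\cdot m)=F(m\cdot f)$ for all $m\in\mathcal C$ and $f\in S^*$.
\end{definition}

\begin{lemma}\label{localise}
Given a codiagonal $F$, there is $\tilde F\in M(S\ot S)^*$ such that $\tilde F\delta=\epsilon$ on $M(S)$, and $\tilde F(f\cdot m)=\tilde F(m\cdot f)$ for all $f\in S^*$ whenever $\delta(S)m\delta(S)\subseteq\mathcal C$.
\end{lemma}
\begin{pf}
Extend $F$ to $M(S\ot S)$ and write $F=\langle\pi(\cdot)\xi,\eta\rangle$ for a unital representation $\pi$ on $H$. Let $(e_i)$ be an approximate unit of $S$, and let $p$ be the projection to which $\pi(\delta(e_i))$ converges strongly. For $m\in M(S\ot S)$, put $m_i=\delta(e_i)m\delta(e_i)$ and
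\[
\tilde F(m)=\lim_iF(m_i)=\langle\pi(m)p\xi,p\eta\rangle .
\]
Then $\tilde F\delta=\epsilon$ on $M(S)$. It suffices to show that $F(f\cdot m_i)\to\tilde F(f\cdot m)$ and $F(m_i\cdot f)\to\tilde F(m\cdot f)$. By symmetry, we treat only the first limit.

Write $f=\langle\rho(\cdot)\zeta,\zeta'\rangle$ with $\rho$ a non-degenerate representation on $K$. Define $\Pi:M(S^3)\to\mathcal L(H\ot K)$ by
\[
(\id\ot\omega)\Pi(w)=\pi\big((\id\ot\id\ot\omega\rho)(w)\big)\qquad(\omega\in\mathcal L(K)_*).
\]
Compressing to finite dimensional subspaces of $K$ shows that $\Pi$ is well defined, unital and completely positive. It equals $\pi\ot\rho$ on $M(S\ot S)\ot S$, so this algebra lies in its multiplicative domain. By (\ref{local}), for $a,s\in S$,
\[
\Pi(\delta^2(a))(1\ot\rho(s))=(\pi\delta\ot\rho)(\delta(a)(1\ot s)).
\]
Hence $\Pi\delta^2$ is a $*$-homomorphism with essential space $pH\ot K$. Thus $\delta^2(e_i)$ is in the multiplicative domain as well, and $\Pi(\delta^2(e_i))\to p\ot1$ strongly. Consequently
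\begin{align*}
F(f\cdot m_i)&=\langle\Pi(\delta^2(e_i))\,\Pi((\id\ot\delta)m)\,\Pi(\delta^2(e_i))(\xi\ot\zeta),\eta\ot\zeta'\rangle\\
&\longrightarrow\langle\Pi((\id\ot\delta)m)(p\xi\ot\zeta),p\eta\ot\zeta'\rangle=\tilde F(f\cdot m).
\end{align*}
\end{pf}

The necessity part of the next proof and the choice of $m_x$ follow \cite[2.8]{Ng}. What is new is that $\delta(S)m_x\delta(S)\subseteq\mathcal C$, which is enough by Lemma \ref{localise}.

\begin{theorem}\label{codiag}
For any Hopf $C^*$-algebra $S$, we have $H^1_d(S;\bullet)=(0)$ if and only if $S$ has a counit and a codiagonal.
\end{theorem}
\begin{pf}
Suppose that $H^1_d(S;\bullet)=(0)$. The inclusion $S\to M(S)$ is a cocycle both for $(\beta,\gamma)=(\delta,0)$ and for $(\beta,\gamma)=(0,\delta)$. Up to sign, its primitives are a left and a right identity of $S^*$. So there is a counit. Lemma \ref{extend} with $X=\mathcal C$, $X_0=\delta(S)$ and $I=\epsilon\ot\epsilon$ gives a codiagonal.

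Conversely, let $T$ be a $1$-cocycle on $X$, that is, $T(x;fg)=T(x\cdot f;g)+T(g\cdot x;f)$. Let $m:X\to M(S\ot S)$ be the completely bounded map $x\mapsto m_x=(T\ot\id)\beta(x)$. Testing against product functionals gives
\begin{equation}\label{mx}
\begin{aligned}
(\id\ot\delta)(m_x)&=(m\ot\id)\beta(x),\\
(\delta\ot\id)(m_x)&=(\id\ot m)\gamma(x)+(\id\ot\delta)(m_x).
\end{aligned}
\end{equation}
Put $N=[m(X)]$ and $Y=[\delta(S)+\delta(S)N\delta(S)]$, and let $y=\delta(a)m_x\delta(c)$ with $a,c\in S$. Note that $(\id\ot\delta)(m_x)$ multiplies $S\ot\delta(S)$ into itself. So (\ref{local}) and (\ref{mx}) give, for $s\in S$,
\begin{align*}
(\id\ot\delta)(y)(1\ot1\ot s)&\in\delta^2(a)\big([N\delta(S)]\ot S\big)\subseteq Y\ot S,\\
(\delta\ot\id)(y)(s\ot1\ot1)&\in\delta^2(a)\big(S\ot[N\delta(S)]+S\ot\delta(S)\big)\subseteq S\ot Y .
\end{align*}
Multiplication by $s$ on the left is handled in the same way. Hence $Y$ is continuous, and Lemma \ref{localise} applies to every $m_x$.

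Let $\varphi(x)=\tilde F(m_x)$. By (\ref{mx}), $f\cdot m_x=m_{f\cdot x}$ and $m_x\cdot f=m_{x\cdot f}+\delta((f\ot\id)m_x)$. Applying $\tilde F$, we obtain
\[
b\varphi(x;f)=-(f\ot\epsilon)(m_x)=-T(\epsilon\cdot x;f).
\]
Next put $x'=x-\epsilon\cdot x$ and $\psi(x)=T(x';\epsilon)$. Then $\psi(f\cdot x)=0$. Since $\epsilon\cdot x'=0$, the cocycle identity gives $b\psi(x;f)=T(x'\cdot f;\epsilon)=T(x';f)$. Therefore $T=b(\psi-\varphi)$.
\end{pf}

For compact quantum groups, this criterion can be made explicit. For reduced $C^*$-algebras, the next result also follows from \cite{CLR} and Theorem \ref{quantum}. The proof below is different and covers all completions.

\begin{proposition}\label{compact}
Let $S$ be saturated and unital, with Haar state $h$ and with antipode $\kappa$ on its dense Hopf $*$-algebra $\mathcal O$. Then $H^1_d(S;\bullet)=(0)$ if and only if $S$ has a counit, $S$ is of Kac type, and the functional $a\ot c\mapsto h(a\kappa(c))$ ($a,c\in\mathcal O$) is bounded on $S\ot S$.
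\end{proposition}
\begin{pf}
Recall (see \cite[\S2.1]{CLR}) that an irreducible unitary corepresentation $u$ has, in a suitable basis, weights $q_i>0$ with sum $d$ such that
\[
\textstyle\sum_iq_iu_{il}u_{ij}^*=q_l\delta_{lj},\quad h(u_{ij}u_{kl}^*)=\delta_{ik}\delta_{jl}\,q_j/d,\quad h(u_{ii}^*u_{ii})=q_i^{-1}/d .
\]
Moreover, $\kappa(u_{ij})=u_{ji}^*$ and $\kappa^2(u_{ii})=u_{ii}$. Kac type means that all the weights are $1$. In that case, the orthogonality relations show directly that the functional in the statement is a codiagonal if it is bounded.

Conversely, let $F$ be a codiagonal. Put $\Phi=(F\ot\id)(\id\ot\delta)=(\id\ot F)(\delta\ot\id)$ and $F_{ij}=F(\,\cdot\,\delta(u_{ij}))$. Then
\[
\Phi(y\delta(u_{ij}))=\sum_l(F_{il}\ot\id)((\id\ot\delta)y)\,u_{lj}=\sum_l(\id\ot F_{lj})((\delta\ot\id)y)\,u_{il}.
\]
Multiply on the right by $q_iu_{ij}^*/d$ and sum over $i,j$. This shows that $F(\,\cdot\,\delta(z_u))$ is a codiagonal, where $z_u=\sum_iq_iu_{ii}/d$. By taking adjoints, so is $F(\delta(z_u)^*\,\cdot\,)$.

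Write $F=\langle\pi(\cdot)\xi,\eta\rangle$. The vectors $\xi'$ for which $\langle\pi(\cdot)\xi',\eta\rangle$ is a codiagonal form a closed convex set, which the contractions $\pi\delta(z_u)$ preserve. Its element $\xi_0$ of least norm is fixed by all of them. Strict convexity and the unitarity of $u$ give $\pi\delta(u_{ij})\xi_0=\delta_{ij}\xi_0$. Treating $\eta$ in the same way, we get a codiagonal $F_0$ with $F_0(\delta(a)y\delta(c))=\epsilon(a)F_0(y)\epsilon(c)$.

The functional $F_0(\cdot\ot1)$ is unital and invariant, so it equals $h$. In Sweedler's notation,
\[
a\ot c=(a\kappa(c_{(1)})\ot1)\delta(c_{(2)})=\delta(c_{(2)})(\kappa^{-1}(c_{(1)})a\ot1).
\]
Hence $F_0(a\ot c)=h(a\kappa(c))=h(\kappa^{-1}(c)a)$. This proves the boundedness, and $a=c=u_{ii}$ gives $q_i=1$. Now apply Theorem \ref{codiag}.
\end{pf}

For $S=C^*(\Gamma)$ with $\Gamma$ discrete, the functional above is the indicator function of the diagonal. So $H^1_d(C^*(\Gamma);\bullet)=(0)$ exactly when $\Gamma$ has Kirchberg's factorisation property (compare \cite[2.14]{Ng} and \cite[\S4]{RSW}).

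\section{Dual cohomology of locally compact quantum groups}

\begin{nota}
In this section, $\G$ is a locally compact quantum group in the sense of \cite{KV}. We put $S=C_0(\G)$ (the reduced $C^*$-algebra), $\Re=L^\infty(\G)$, $A=L^1(\G)$ and $H=L^2(\G)$.
\end{nota}

We will use the following known facts.

\begin{enumerate}
\item[(Q1)] There are unitaries $W,V\in M(S\ot\mathcal K(H))$ such that, for $y\in\Re$,
\begin{align*}
\delta(y)&=W^*(1\ot y)W,&(\delta\ot\id)W&=W_{13}W_{23},\\
\delta^{\rm op}(y)&=V^*(1\ot y)V,&(\delta\ot\id)V&=V_{23}V_{13}.
\end{align*}
Here $V$ is the flipped adjoint of the right regular unitary \cite{KV}.
\item[(Q2)] $A$ is an ideal of $S^*$. It has a bounded approximate identity if and only if $S$ has a counit \cite[3.1]{BT}.
\item[(Q3)] $A$ is operator amenable if and only if there is $D\in(\Re\bar\ot\Re)^*$ with $D(f\cdot x)=D(x\cdot f)$ and $D(\delta(f\cdot y))=f(y)$ for $f\in A$, $x\in\Re\bar\ot\Re$, $y\in\Re$. In this case, $A$ has a bounded approximate identity and its operator cohomology with dual coefficients vanishes in all positive degrees \cite[\S2]{Ruan}.
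\item[(Q4)] For an $S$-bicomodule $X$, the formula for $b$ with $f_i\in A$ makes $\CB(X;\Re^{\bar\ot n})$ a complex, whose cohomology is the operator cohomology ${\rm OH}^n(A;X^*)$ \cite[3.13, 4.1]{Ng}.
\end{enumerate}

For $y\in\Re$, $g\in A$ and $\mu\in S^*$, it follows from (Q1) that
\begin{equation}\label{uc}
g\cdot y,\ y\cdot g\in M(S),\qquad\mu(g\cdot y)=(\mu g)(y),\qquad\mu(y\cdot g)=(g\mu)(y)
\end{equation}
(see also \cite{Run}). Indeed, $g\cdot y$ and $y\cdot g$ are slices of multipliers of $S\ot\mathcal K(H)$. The two equalities hold for $y\in S$, and (Q1) shows that both sides are normal in $y$.

When $\G$ is not regular, smoothing by $A$ need not produce continuous elements (see \cite[\S5]{BSV}). The next lemma shows that it does so after localising along $\delta(S)$. The reason is Fell's absorption principle.

\begin{lemma}\label{smooth}
If $x\in\Re\bar\ot\Re$ and $f,g\in A$, then $m=f\cdot x\cdot g$ lies in $M(S\ot S)$ and $\delta(S)m\delta(S)\subseteq\mathcal C$.
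\end{lemma}
\begin{pf}
Let $K$ be $H\ot H$ with its column operator space structure. We label its two legs by ${\rm a},{\rm b}$ and the copies of $S$ by numbers; $\delta$ acts on the latter only. Put $U=V_{1{\rm a}}W_{2{\rm b}}$. As $f$ and $g$ are vector functionals, there are $\zeta,\zeta'\in K$ with
\[
m=(1\ot\zeta')^*U^*(1\ot x)U(1\ot\zeta)\in M(S\ot S).
\]
Let $E=U(\delta(S)\ot K)$ and $Y=[E^*(1\ot x)E]$. Then $\delta(S)m\delta(S)\subseteq Y$, so it is enough to prove that $Y$ is continuous.

Take $e=U(\delta(c)\ot\zeta)$ with $c\in S$ and any $\zeta\in K$. By (Q1),
\[
(\id\ot\delta)(e)=U_{12{\rm ab}}\,(\delta\ot\id)(w),\quad\mbox{where}\quad w=W_{2{\rm b}}(\delta(c)\ot\zeta)=W_{1{\rm b}}^*\,\delta\big(W_{1{\rm b}}(c\ot\zeta)\big).
\]
Here $W_{1{\rm b}}(c\ot\zeta)\in S\ot K$, while $W_{1{\rm b}}^*$ preserves $S\ot S\ot K$ and commutes with the second leg. So multiplying $w$ on either side by $s\in S$ in the second leg gives an element of $S\ot S\ot K$. It follows that $(\id\ot\delta)(E)\subseteq M_S(E\ot S)$, with the third leg as the new copy of $S$. Similarly,
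\[
(\delta\ot\id)(e)=U_{23{\rm ab}}\,(\id\ot\delta)(v),\quad\mbox{where}\quad v=V_{1{\rm a}}(\delta(c)\ot\zeta)=V_{2{\rm a}}^*\,\delta\big(V_{1{\rm a}}(c\ot\zeta)\big),
\]
which gives $(\delta\ot\id)(E)\subseteq M_S(S\ot E)$. The same inclusions hold for $E^*$ by taking adjoints, and then for $Y$ by taking products.
\end{pf}

\begin{lemma}\label{automatic}
Suppose that $S$ has a counit and $X$ is a bicomodule. If $R\in\CB(X;\Re)$ and $T=bR$ takes values in $M(S\ot S)$, then $R$ takes values in $M(S)$.
\end{lemma}
\begin{pf}
For $g\in A$, the equation $T=bR$ and (\ref{uc}) give
\[
R(g\cdot x)=(\id\ot g)T(x)+g\cdot R(x)-(\id\ot(g\circ R))\gamma(x)\in M(S).
\]
If $\varphi\in X^*$ annihilates $A\cdot X$, then $(\varphi\ot\id)\beta=0$, since $A$ separates the points of $M(S)$. So $\varphi$ annihilates $\epsilon\cdot X$. Hence $\epsilon\cdot X\subseteq[A\cdot X]$ and $R(\epsilon\cdot X)\subseteq M(S)$. Symmetrically, $R(X\cdot\epsilon)\subseteq M(S)$.

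It remains to treat those $x$ with $\epsilon\cdot x=x\cdot\epsilon=0$. For them $\beta(x)=0$ and $\gamma(x)=0$, so $T(x)=-\delta(R(x))$. By (\ref{uc}), $R(x)=-(\id\ot\epsilon)T(x)\in M(S)$.
\end{pf}

\begin{theorem}\label{quantum}
For any locally compact quantum group $\G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $H^1_d(C_0(\G);\bullet)=(0)$.
\item[(ii)] $H^1_d(C_0(\G);\bullet)=(0)$ and $H^2_d(C_0(\G);\bullet)=(0)$.
\item[(iii)] $L^1(\G)$ is operator amenable.
\end{enumerate}
\end{theorem}
\begin{pf}
Assume (i). By Theorem \ref{codiag} and (Q2), there are a functional $\tilde F$ as in Lemma \ref{localise} and a bounded approximate identity $(e_\alpha)$ of $A$. Along an ultrafilter refining the order filter, put
\[
D(x)=\lim_\alpha\tilde F(e_\alpha\cdot x\cdot e_\alpha)\qquad(x\in\Re\bar\ot\Re).
\]
Let $f\in A$. By Lemmas \ref{localise} and \ref{smooth}, $\tilde F(fe_\alpha\cdot x\cdot e_\alpha)=\tilde F(e_\alpha\cdot x\cdot e_\alpha f)$. Since $\|fe_\alpha-e_\alpha f\|\to0$, we get $D(f\cdot x)=D(x\cdot f)$. Moreover, by (\ref{uc}),
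\[
D(\delta(f\cdot y))=\lim_\alpha\epsilon(e_\alpha f\cdot y\cdot e_\alpha)=\lim_\alpha(e_\alpha e_\alpha f)(y)=f(y).
\]
So (iii) holds by (Q3).

Assume (iii). By (Q3) and (Q4), every $1$-cocycle has a primitive in $X^*$ (this is \cite[4.2]{Ng}), and every $2$-cocycle has a primitive in $\CB(X;\Re)$. The latter lies in $\CB(X;M(S))$ by Lemma \ref{automatic}. Thus (ii) holds, and (ii) contains (i).
\end{pf}

\begin{remark}
Operator amenability of $L^1(\G)$ forces $\G$ to be amenable and coamenable, and the converse fails for $SU_q(2)$ with $0<|q|<1$ (see \cite{CLR}). The same is therefore true of condition (i). This answers the question at the end of \cite[\S2]{Ng} for locally compact quantum groups.
\end{remark}

For groups, degree two suffices by itself. Results of this type are known for the bounded cohomology of countable groups (\cite{Mon} combined with \cite{GL}) and for biflat Banach algebras (Selivanov; see \cite{Lyk}).

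\begin{theorem}\label{two}
A locally compact group $G$ is amenable if and only if $H^2_d(C_0(G);\bullet)=(0)$, and also if and only if $H^2_d(C^*_r(G);\bullet)=(0)$.
\end{theorem}
\begin{pf}
If $G$ is amenable, both vanish by \cite[4.6]{Ng} and Theorem \ref{quantum}.

Suppose that $H^2_d(C_0(G);\bullet)=(0)$. Let $\alpha$ denote right translation on $G$, as well as diagonal right translation on $G\times G$. Let $Z\subseteq C_b(G)$ and $X\subseteq C_b(G\times G)$ be the $C^*$-algebras of functions with norm continuous orbits. Then $X$ is a bicomodule with $\beta(x)(t)=\alpha_t(x)$ and $\gamma(x)=1\ot x$. For $z\in Z$ and $x\in X$, put $z'(s,t)=z(s)-z(t)$ and $I(x)(s)=x(s,e)$. Then
\[
bI(x)(s,t)=x(t,e)-x(st,e)+x(st,t)
\]
vanishes for $x=z'$. By Lemma \ref{extend}, there is a bounded family $P_t\in X^*$ with $P_{st}=P_s\alpha_t+P_t$ and $P_t(z')=z(t)-z(e)$. The surjective affine isometries $\varphi\mapsto\varphi\alpha_t+P_t$ of $X^*$ preserve the bounded set $\{P_s:s\in G\}$. By \cite[Theorem A]{BGM}, the isometries of the predual of a von Neumann algebra which preserve a non-empty bounded set have a common fixed point. If $\varphi$ is such a point, then $z\mapsto z(e)+\varphi(z')$ is an invariant functional on $Z$ with value $1$ at $1$. Its normalised modulus is an invariant mean.

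Suppose now that $H^2_d(S;\bullet)=(0)$ for $S=C^*_r(G)$. On the continuous subspace $S\ot S$, the inclusion into $M(S\ot S)$ is a $2$-cocycle. Write it as $bR$ and let $C=\|R\|$. For $u\in A(G)$, regard $r_u=u\circ R\in(S\ot S)^*$ as a continuous function on $G\times G$. Then
\[
u(s)v(t)=u(s)r_v(s,t)-r_{uv}(s,t)+r_u(s,t)v(t).
\]
Exchanging $u$ with $v$ and subtracting, we get
\[
(r_u(s,t)-u(t))(v(s)-v(t))=(r_v(s,t)-v(t))(u(s)-u(t)).
\]
So there are continuous functions $a_1,a_2$ off the diagonal such that $a_1+a_2=1$ and $r_u(s,t)=a_1(s,t)u(s)+a_2(s,t)u(t)$ for all $u$ and $s\neq t$.

Let $\nu$ be a probability measure with density in $C_c(G)$, and fix $s$. Take $u$ supported in a neighbourhood $O$ of $s$, with $\|u\|=u(s)=1$. Then $r_u(s,t)=a_1(s,t)$ for $t\notin O$. Also $|r_u|\le C$ and $|\int r_u(s,t)\,d\nu(t)|\le C\|\lambda(\nu)\|$. Shrinking $O$ and using $\nu(\{s\})\le\|\lambda(\nu)\|$, we obtain $|a_1|\le C$ and
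\[
\Big|\int_{t\ne s}a_1(s,t)\,d\nu(t)\Big|\le2C\|\lambda(\nu)\| .
\]
The same holds for $a_2$ with the variables exchanged. The diagonal has $\nu\times\nu$-measure at most $\|\lambda(\nu)\|$, so Fubini's theorem gives $1\le(4C+1)\|\lambda(\nu)\|$. Applying this to the convolution powers of $\nu$ gives $\|\lambda(\nu)\|=1$ for every such $\nu$. Hence $G$ is amenable \cite[Chapter 4]{Pat}.
\end{pf}

\section{Higher dual cohomology and amenability}

We will now see that in each degree $n\geq3$, vanishing for $C^*_r(G)$ neither implies amenability nor follows from it. The first half is an instance of Helemskii's argument for biprojective algebras \cite{Hel}.

\begin{proposition}\label{discrete}
If $\Lambda$ is any discrete group and $n\ge3$, then $H^n_d(C^*_r(\Lambda);\bullet)=(0)$.
\end{proposition}
\begin{pf}
The map $\lambda_s\ot\lambda_t\mapsto\delta_{s,t}\lambda_s$ is completely contractive, being the conditional expectation onto the diagonal subgroup. Let $\sigma_i$ act on cochains by applying it in the legs $i,i+1$. Whenever both sides are defined,
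\[
\sigma_id_j=d_j\sigma_{i-1}\ (j<i),\qquad\sigma_id_i=\id,\qquad\sigma_id_j=d_{j-1}\sigma_i\ (j>i).
\]
Put $D=d_0-d_1$. Then $Dd_0=0$ and $D\sigma_i=\sigma_{i+1}D$. On $n$-cochains with $n\geq3$,
\[
b\sigma_1+\sigma_1b=\sigma_1d_0+d_0\sigma_1-\id,\qquad b\sigma_2+\sigma_2b=\id+(\sigma_2+\sigma_3)D.
\]
By the first identity, a cocycle $T$ is cohomologous to $T'=(\sigma_1d_0+d_0\sigma_1)T$, and $DT'=0$. By the second, $T'=b\sigma_2T'$.
\end{pf}

\begin{nota}
From now on, $\Sym$ is the symmetric group on three letters, $K\subseteq\Sym$ is a subgroup of order two, and
\[
G=\{(s_m)_{m\geq1}\in\Sym^{\mathbb N}:s_m\in K\mbox{ for all but finitely many }m\},
\]
with $K^{\mathbb N}$ as a compact open subgroup. We put $U_N=\prod_{m>N}K$ and $G_N=\Sym^N\times U_N$. The subgroup $\Gamma=\bigoplus_m\Sym$ carries the discrete topology, and $u_g$ are the canonical unitaries of $C^*(\Gamma)$. Finally, $S=C^*_r(G)$ and $\Re^j=VN(G^j)$.
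\end{nota}

The $U_N$ form a basis of neighbourhoods of $e$, and $G$ is the increasing union of the compact open subgroups $G_N$. In particular, $G$ is second countable and amenable. The group $\Gamma$ is locally finite.

We view $Q\in\Re^j$ as a $j$-linear form on the commutative algebra $A(G)$. Let $\Alt(Q)$ be the signed sum of all permutations of its legs. For $g\in\Gamma$, define $\partial_gQ\in\Re^{j+1}$ by
\begin{align*}
\partial_gQ(a_0,\dots,a_j)={}&a_0(g)Q(a_1,\dots,a_j)+\sum_{i=1}^j(-1)^iQ(\dots,a_{i-1}a_i,\dots)\\
&+(-1)^{j+1}Q(a_0,\dots,a_{j-1})a_j(g).
\end{align*}
Then $\partial_g^2=0$ and $\partial_g(M(S^j))\subseteq M(S^{j+1})$.

\begin{lemma}\label{alt}
(a) There are linear maps $h_g:\Re^j\to\Re^{j-1}$ ($j\geq1$, $g\in\Gamma$) with $h_g\partial_g+\partial_gh_g=\id$ on $\Re^j$, such that $u_g\ot y\mapsto h_g(y)$ extends to a contraction from $C^*(\Gamma)\ot M(S^j)$ to $\Re^{j-1}$.

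\smallskip\noindent
(b) $\Alt\circ\partial_g=0$. If $Q\in\Re^k$ ($k\geq 1$) and $\partial_gQ\in M(S^{k+1})$, then $\Alt(Q)\in M(S^k)$.
\end{lemma}
\begin{pf}
(a) The indicator function $1_{gU_N}$ has norm one in $A(G)$. Let $h_g$ be the point-weak* limit of $1_{gU_N}\ot\id$ along a fixed free ultrafilter. For $a\in A(G)$, we have $\|a1_{gU_N}-a(g)1_{gU_N}\|\to0$, because locally constant functions are dense in $A(G)$. Putting $a_0=1_{gU_N}$ in the definition of $\partial_g$ and passing to the limit gives the homotopy identity.

The set $\{(g,s):g\in\Gamma\cap G_N,\ s\in gU_N\}$ is an open subgroup of the amenable group $\Gamma\times G$. So its indicator function is a state of $C^*(\Gamma)\ot S$. Slicing by this state is a contraction that sends $u_g\ot y$ to $(1_{gU_N}\ot\id)(y)$ when $g\in G_N$. Now take the limit.

\smallskip\noindent
(b) We use the usual shuffle computation (compare \cite[\S4.2]{Lod}). In the signed sum of $\partial_gQ$ over all arrangements of its arguments, the terms containing a product cancel in pairs by commutativity. The term evaluating $a_i$ in the first place cancels the term evaluating $a_i$ in the last place of the rotated arrangement. Thus $\Alt\circ\partial_g=0$.

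Now sum only over the arrangements of $a_0,\dots,a_k$ in which $a_0$ precedes $a_1$. The same cancellations leave just the terms with $a_0(g)$, with $a_0a_1$ and with $a_1(g)$. With $B=\Alt(Q)$, their total is
\[
a_0(g)B(a_1,a_2,\dots,a_k)-B(a_0a_1,a_2,\dots,a_k)+a_1(g)B(a_0,a_2,\dots,a_k).
\]
By hypothesis, this form belongs to $M(S^{k+1})$. Choose $N$ with $g\in G_N$ and take $a_0=1_{G_N}$. Define the normal completely bounded map $J:\Re^1\to VN(G_N)$ by $J(y)=y\cdot a_0-a_0(y)\lambda_g$, and let $J_i$ be $J$ in the $i$-th leg. We obtain $B-J_1B\in M(S^k)$. By antisymmetry, $B-J_iB\in M(S^k)$ for all $i$. As each $J_i$ preserves $M(S^k)$, it follows that $B-J_1\cdots J_kB\in M(S^k)$. Finally, $J_1\cdots J_kB\in VN(G_N^k)$, which lies in $M(S^k)$ by (\ref{uc}) applied to $1_{G_N^k}\in A(G^k)$.
\end{pf}

\begin{proposition}\label{Lexists}
Let $k\geq1$ and $X=C^*(\Gamma)\ot M(S^{k+1})$. If $H^{k+2}_d(S;\bullet)=(0)$, then there is a bounded linear map $L:X\to M(S^k)$ such that
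\begin{equation}\label{L}
L(u_g\ot\partial_gQ)=\Alt(Q)\qquad(g\in\Gamma,\ Q\in M(S^k)).
\end{equation}
\end{proposition}
\begin{pf}
The $*$-homomorphisms given by $\beta(u_g\ot y)=u_g\ot y\ot\lambda_g$ and $\gamma(u_g\ot y)=\lambda_g\ot u_g\ot y$ make $X$ a bicomodule. For every cochain $R$, we have $bR(u_g\ot y)=\partial_g(R(u_g\ot y))$. Let
\[
X_0=[\,u_g\ot\partial_gQ:g\in\Gamma,\ Q\in M(S^k)\,].
\]
Let $I(u_g\ot y)=y$ be the $(k+1)$-cochain induced by the trivial character of $\Gamma$. Then $X_0$ is a subbimodule on which $bI$ vanishes. By Lemma \ref{extend}, some cocycle $P$ agrees with $I$ on $X_0$. Put
\[
L(u_g\ot y)=\Alt\big(h_g(P(u_g\ot y))\big).
\]
This is the composition of the $*$-homomorphism $u_g\ot y\mapsto u_g\ot u_g\ot y$, the map $\id\ot P$, the contraction of Lemma \ref{alt}(a), and $\Alt$. So it extends to a bounded map $X\to\Re^k$.

The element $y'=P(u_g\ot y)$ satisfies $\partial_gy'=0$, and so $\partial_gh_gy'=y'\in M(S^{k+1})$. By Lemma \ref{alt}(b), $L$ takes values in $M(S^k)$. Finally, $L(u_g\ot\partial_gQ)=\Alt(Q-\partial_gh_gQ)=\Alt(Q)$.
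\end{pf}

\begin{proposition}\label{noL}
For every $k\geq1$, no bounded linear map $L:X\to M(S^k)$ satisfies (\ref{L}).
\end{proposition}
\begin{pf}
Suppose that $L$ is such a map. We will construct a sequence in $X$ on which certain functionals built from $L$ oscillate. We will then split it into a negligible part and a part with a convergent subsequence.

In $\C[\Sym]$, let $p$ be the average over $K$, let $t^0$ be the average over $\Sym$, and put $t^1=p-t^0$. These are projections. A subscript $[m]$ denotes the copy of an element at the $m$-th coordinate of $\Gamma$, or of a power of $\Gamma$. We identify $y\in M(S^{k+1})$ with $1\ot y\in X$. Let $\Delta:\C[\Gamma]\to X$ be the $*$-homomorphism with $\Delta(g)=u_g\ot\lambda_g^{\ot(k+1)}$.

\smallskip
\emph{Step 1: the functionals.} Let $\psi_0=1$, and let $\psi_1$ be the coefficient of the two dimensional irreducible representation of $\Sym$ at a $K$-fixed unit vector. Then $\psi_i=1$ on $K$ and $\psi_i(at^l)=\delta_{il}\psi_i(a)$ for $a\in\C[\Sym]$. For $\omega\in\Omega=\{0,1\}^{\mathbb N}$, put $\psi_\omega(s)=\prod_m\psi_{\omega_m}(s_m)$ ($s\in G$). Let $\theta:G^k\to G$ be the homomorphism which takes its $m$-th coordinate from the $j$-th factor when $m\equiv j\pmod k$.

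The positive definite function $\psi_\omega\theta$ equals $1$ on the compact open subgroup $U_0^k$. It gives a state $\Psi_\omega$ of $S^k$ that depends weak*-continuously on $\omega$. If $p'\in S^k$ is the average of $\lambda$ over $U_0^k$, then $\Psi_\omega(y)=\Psi_\omega(yp')$. Hence $\omega\mapsto\Psi_\omega(y)$ is continuous for every $y\in M(S^k)$. With $\varphi_\omega=\Psi_\omega\circ L$, we therefore have a bounded operator
\begin{equation}\label{cont}
X\longrightarrow C(\Omega),\qquad x\longmapsto(\omega\mapsto\varphi_\omega(x)).
\end{equation}

The projections $E_{\omega,N}=\prod_{m\le N}t^{\omega_m}_{[m]}$ decrease with $N$. Writing $\varphi_\omega$ as a coefficient of a representation of $X$, we see that
\[
\bar\varphi_\omega=\lim_N\varphi_\omega(\,\cdot\,\Delta(E_{\omega,N}))
\]
exists in the norm of $X^*$. By construction,
\begin{equation}\label{absorb}
\bar\varphi_\omega\big(x\,\Delta(t^{\omega_m}_{[m]})\big)=\bar\varphi_\omega(x)\qquad(x\in X,\ m\geq1).
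\end{equation}

\smallskip
\emph{Step 2: the sequence.} For $r\geq0$, let $Q_r=t^1_{[kr+1]}\ot\dots\ot t^1_{[kr+k]}\in M(S^k)$. The trivial character kills $t^1$, so only the identity permutation contributes to $\theta(\Alt(Q_r))$. Thus $\theta(\Alt(Q_r))=t^1_{[kr+1]}\cdots t^1_{[kr+k]}$. Since $(\partial_eQ_r)\Delta(g)=u_g\ot\partial_g(Q_r\lambda_g^{\ot k})$, equation (\ref{L}) gives
\[
\varphi_\omega\big((\partial_eQ_r)\Delta(a)\big)=\psi_\omega\big(t^1_{[kr+1]}\cdots t^1_{[kr+k]}\,a\big)\qquad(a\in\C[\Gamma]).
\]
Therefore
\begin{equation}\label{oscillate}
\bar\varphi_\omega(\partial_eQ_r)=\omega_{kr+1}\cdots\omega_{kr+k}.
\end{equation}
Put $c=1\ot t^1-\delta(t^1)+t^1\ot1\in\C[\Sym^2]$. Then $\partial_eQ_r=\sum_{j=1}^k(-1)^{j-1}z_{j,r}$, where $z_{j,r}$ is $Q_r$ with its $j$-th factor replaced by $c_{[kr+j]}$. This factor occupies the legs $j,j+1$ of $M(S^{k+1})$.

\smallskip
\emph{Step 3: the negligible part.} Fix $j$. Let $P_N\in M(S^{k+1})$ be the average of $\lambda\ot\lambda$ over $U_N\times U_N$, placed in the legs $j,j+1$. These projections increase strictly to $1$. Write $\hat p$ and $\hat c$ for $p\ot p$ and $c$ placed in the corresponding legs of $\C[\Sym^{k+2}]$. The projections
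\[
q_m=P_m-P_{m-1}=(1-\hat p)_{[m]}P_m
\]
are mutually orthogonal. Let $m=kr+j$ and write $z_{j,r}=y_r\hat c_{[m]}$, where $y_r$ is the product of the remaining factors. By Lemma \ref{finite}, there are $a^0,a^1\in\C[\Sym^{k+2}]$, independent of $m$, such that
\[
\hat c_{[m]}\Delta(t^i_{[m]})=a^i_{[m]}(1-\hat p)_{[m]}\Delta(t^i_{[m]})\qquad(i=0,1).
\]
As $P_m$ commutes with everything at the coordinate $m$, two applications of (\ref{absorb}) give
\[
\bar\varphi_\omega(z_{j,r}P_m)=\bar\varphi_\omega\big(y_r\,a^{\omega_m}_{[m]}\,q_m\big).
\]
The factors in front of $q_m$ are uniformly bounded, and $q_m\to0$ strongly in every representation. Hence $\bar\varphi_\omega(z_{j,r}P_{kr+j})\to0$ as $r\to\infty$, for every $\omega$.

\smallskip
\emph{Step 4: the remaining part.} Put
\[
w_{j,r}=z_{j,r}(1-P_{kr+j})=\sum_{l>kr+j}z_{j,r}q_l .
\]
For fixed $j$, the $z_{j,r}$ are commuting self-adjoint elements with finite spectra. Let $\mathcal B_l$ be the finite dimensional commutative $C^*$-algebra generated by $1$ and those $z_{j,r}$ with $kr+j<l$. It commutes with $q_l$. So for bounded sequences $x_l\in\mathcal B_l$, the sums $\sum_lx_lq_l$ converge strictly. They form a $C^*$-subalgebra $\mathcal B\cong\prod_l\mathcal B_lq_l\cong\ell^\infty$ of $M(S^{k+1})$, which contains the bounded sequence $(w_{j,r})_r$.

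By Grothendieck's theorem \cite{Gro}, every bounded operator from $\ell^\infty$ to a separable Banach space is weakly compact. Apply this to the composition of (\ref{cont}) with $w\mapsto w\Delta(E)$ on $\mathcal B$, where $E$ is one of the countably many projections $E_{\omega,N}$. A diagonal argument gives integers $r_1<r_2<\cdots$ such that $\varphi_\omega(w_{j,r_i}\Delta(E))$ converges as $i\to\infty$, for all $j$, all such $E$ and all $\omega$. Since $\bar\varphi_\omega$ is a norm limit, $\bar\varphi_\omega(w_{j,r_i})$ converges too.

Together with Step 3 and (\ref{oscillate}), this shows that $\omega_{kr_i+1}\cdots\omega_{kr_i+k}$ converges for every $\omega\in\Omega$. But these blocks of coordinates are disjoint, so $\omega$ can be chosen to make the products alternate between $0$ and $1$. This is a contradiction.
\end{pf}

\begin{theorem}\label{sharp}
(a) For the second countable amenable group $G$ above and every $n\geq3$, there is a bicomodule $Y$ with $H^n_d(C^*_r(G);Y)\neq(0)$.

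\smallskip\noindent
(b) For $n=1,2$, a locally compact group $\Lambda$ is amenable if and only if $H^n_d(C^*_r(\Lambda);\bullet)=(0)$. For every $n\geq3$, both implications are false.
\end{theorem}
\begin{pf}
Part (a) follows from Propositions \ref{Lexists} and \ref{noL} with $k=n-2$. Part (b) follows from \cite[4.6]{Ng}, Theorem \ref{two}, part (a), and Proposition \ref{discrete} applied to the free group on two generators.
\end{pf}

\begin{remark}
(a) The proof exhibits the non-zero class: it is that of $bI$ on $Y=X/X_0$. This bicomodule is non-degenerate on both sides, so \cite[2.13]{Ng} does not extend to locally compact groups. Moreover, no further degree can be added to Theorem \ref{quantum}(ii).

\smallskip\noindent
(b) For coamenable $\G$, the natural map $H^n_d(C_0(\G);Y)\to{\rm OH}^n(L^1(\G);Y^*)$ is injective for $n=1$ by the proof of \cite[4.2]{Ng}, and for $n=2$ by Lemma \ref{automatic}. By Theorem \ref{sharp} and Ruan's theorem, injectivity fails in general for every $n\geq3$.

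\smallskip\noindent
(c) We have not determined which amenable groups have vanishing dual cohomology in all degrees. Also, the sufficiency of degree two alone is proved here only for groups and their duals.
\end{remark}

\appendix

\section{A computation in the symmetric group}

\begin{nota}
The elements $p,t^0,t^1\in\C[\Sym]$ and $c\in\C[\Sym^2]$ are those of Proposition \ref{noL}. Let $l\geq2$. Here $\Delta:\C[\Sym]\to\C[\Sym^l]$ is the diagonal embedding, and $\hat p$ and $\hat c$ are $p\ot p$ and $c$ placed in two fixed legs of $\C[\Sym^l]$.
\end{nota}

\begin{lemma}\label{finite}
For $i=0,1$, there is $a^i\in\C[\Sym^l]$ with $\hat c\,\Delta(t^i)=a^i(1-\hat p)\Delta(t^i)$.
\end{lemma}
\begin{pf}
If $x,y$ lie in a finite dimensional $C^*$-algebra of operators and $\ker x\subseteq\ker y$, then $y$ is a left multiple of $x$ in that algebra. So it suffices to show that in any unitary representation of $\Sym^l$, a vector $\zeta$ with $\Delta(t^i)\zeta=\hat p\zeta=\zeta$ satisfies $\hat c\zeta=0$. We may assume that the representation is $\rho_1\ot\rho_2\ot\rho$, where $\rho_1,\rho_2$ are irreducible and belong to the two fixed legs.

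If $\rho_1$ or $\rho_2$ is trivial, then $\hat c$ acts as zero, since the trivial character kills $t^1$. If one of them is the sign character, then $\hat p$ acts as zero and $\zeta=0$. Otherwise both are two dimensional, and $\zeta=v\ot v\ot w$ with $v$ a $K$-fixed unit vector. Let $g$ be a $3$-cycle. The vectors $g^jv\ot g^jv$ ($j=0,1,2$) are unit vectors with mutual inner products $1/4$, so they are linearly independent. If $i=0$, then $\Delta(g)\zeta=\zeta$. If $i=1$, then $\sum_j\Delta(g^j)\zeta=0$, because $(1+g+g^2)t^1=0$. Either relation forces $w=0$.
\end{pf}

\end{document}
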